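\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[colorlinks, linkcolor=black, citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[]{The Landis--Oleinik problem for higher order parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast a nonzero solution of a parabolic equation of order $2m\geq4$ in $\R^n$ can decay at a single time. For $\partial_t+(-\Delta)^m+V$, with $V$ bounded and analytic in time, decay like $\exp(-|x|^p)$ forces the solution to vanish if $p>\frac{2m}{2m-1}$ when $n=1$, and if $p>\frac43$ when $n\geq2$. We treat more general principal parts and lower order terms, and we reach the endpoint when the coefficients do not depend on time. No smoothness in $x$ is assumed. The two exponents are optimal for scalar equations when $n\leq2$ or $m=2$, and for systems in all cases.
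\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m\geq2$ and $n,N\geq1$, and write $D=i^{-1}\partial_x$. We consider $\CC^N$-valued solutions of
\begin{equation}\label{eq11}
\partial_tu+P(D)u+\sum_{|\alpha|\leq k}a_\alpha(t,x)D^\alpha u=0,\quad(t,x)\in(0,T)\times\R^n.
\end{equation}
Here the $a_\alpha$ are bounded measurable complex $N\times N$ matrices, and $P$ is a scalar homogeneous polynomial of degree $2m$ such that, for some polynomial $Q$ and some integer $\mu\geq1$,
\begin{equation}\label{eq12}
\mathrm{Re}\,P>0\ \text{ in }\R^n\setminus\{0\},\qquad P=Q^\mu,\qquad\nabla Q\neq0\ \text{ in }\CC^n\setminus\{0\}.
\end{equation}
The main example is $P(D)=(-\Delta)^m$, for which we take $\mu=m$ if $n\geq2$ and $\mu=1$ if $n=1$. A generic strongly elliptic $P$ satisfies \eqref{eq12} with $\mu=1$. We always assume that $0\leq k<2m-\frac\mu2$ and that, for some $M\geq0$,
\begin{equation}\label{eq13}
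e^{-M|x|}D^\alpha u\in L^2((0,T)\times\R^n),\quad|\alpha|\leq2m.
\end{equation}
The question is how fast $u(T,\cdot)$ can decay if $u\not\equiv0$. The answer is given by the exponent
\begin{equation}\label{eq14}
p_*=\max\left\{\frac{2m}{2m-1},\ \frac{4m-2k}{4m-2k-\mu}\right\}.
\end{equation}
We call the coefficients \textit{analytic in time} if each map $t\mapsto a_\alpha(t,\cdot)$ extends to a holomorphic $L^\infty(\R^n)$-valued function in a complex neighborhood of $(0,T]$.

\begin{theorem}\label{thm11}
Suppose the coefficients are analytic in time, and $u$ satisfies \eqref{eq11} and \eqref{eq13}. If
\begin{equation*}
e^{|x|^{p_*+\epsilon}}u(T,\cdot)\in L^2(\R^n)\quad\text{for some }\epsilon>0,
\end{equation*}
then $u\equiv0$.
\end{theorem}

\begin{theorem}\label{thm12}
Suppose the coefficients are independent of time, $k\leq2m-\mu$, and $u$ satisfies \eqref{eq11} and \eqref{eq13}. If
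\begin{equation*}
e^{A|x|^{p_*}}u(T,\cdot)\in L^2(\R^n)\quad\text{for every }A>0,
\end{equation*}
then $u\equiv0$.
\end{theorem}

The problem goes back to Landis and Oleinik \cite{LO}. They conjectured that a bounded solution of a second order parabolic equation, whose coefficients behave suitably at infinity, vanishes if it is $O(\exp(-|x|^{2+\epsilon}))$ at the final time. Escauriaza, Kenig, Ponce and Vega \cite{EKPV1} proved this for the heat operator with bounded lower order terms, and found in \cite{EKPV2} the optimal Gaussian rate for bounded potentials. Variable leading coefficients were treated by Nguyen \cite{N} and by Wu and Zhang \cite{WZ}.

In higher order the problem has, to our knowledge, remained open even for $\partial_t+\Delta^2+V(x)$. The closest results that we know concern other equations. Huang, Huang and Zheng \cite{HHZ} proved uniqueness for one dimensional higher order Schr\"odinger equations from decay with exponent $\frac{2m}{2m-1}$ at two times. Limits on the decay of solutions of higher order elliptic equations were obtained by Herbst and Skibsted \cite{HS} and by Zhu \cite{Z}. For $\partial_t+(-\Delta)^m$ with lower order terms up to order $[\frac{3m}2]$, Huang \cite{Hu} proved unique continuation from a half space on which the solution vanishes during a whole time interval.

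The fundamental solution of $\partial_t+P(D)$ decays like $\exp(-c|x|^{2m/(2m-1)})$, and the second order case suggests that this rate should be critical. By Theorem \ref{thm12} it is, when $2k\leq(4-2\mu)m$. If this inequality fails and $n\geq2$, stationary solutions can decay faster. We show in Proposition \ref{prop51} that $p_*$ cannot be lowered in the following cases: for scalar equations when $p_*=\frac{2m}{2m-1}$, for systems whenever $n\geq2$, and for scalar equations with $P(D)=(-\Delta)^m$ when $n=2$. In particular, the critical exponent for $\partial_t+(-\Delta)^m+V$ in the plane is $\frac43$ for all $m\geq2$. The stationary examples follow the pattern of those of Meshkov \cite{M} and of Duyckaerts, Zhang and Zuazua \cite{DZZ} for the Laplacian. We do not claim optimality in the remaining cases, and we do not treat coefficients that are merely bounded in time.

We next explain why the second order approach is not available. The second order theorems have versions in half spaces and exterior domains, which contain backward uniqueness results of the type proved by Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}. Backward uniqueness in a half space is false for $m\geq2$. Indeed, let $\omega=1$ for even $m$ and $\omega=e^{i\pi/2m}$ for odd $m$. Then $\mathrm{Re}(\omega z^{1/2m})\geq c|z|^{1/2m}$ when $\mathrm{Re}\,z\geq0$, and
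\begin{equation*}
u(t,x)=\int_{\mathrm{Re}\,z=1}\exp\left(z(T-t)-\omega z^{\frac1{2m}}x_n\right)dz
\end{equation*}
is a bounded solution of $\partial_tu+(-\Delta)^mu=0$ in $(0,T)\times\{x_n>1\}$. It vanishes at $t=T$, as one sees by moving the contour to the right. It does not vanish identically, since its Laplace transform in $T-t$ does not decay exponentially.

Our argument has two ingredients. The first is a Carleman estimate for $P(D)-\lambda$ with weight $\exp(K\jap{x}^p)$, which holds for all $\lambda\in\CC$ and gains a power of $|\lambda|$. We obtain it by localizing Tr\`eves' inequality for quadratic weights. The second is that analyticity in time carries the decay at $t=T$ to earlier times, with a logarithmic loss. These two facts give Theorem \ref{thm11}. To avoid the loss in Theorem \ref{thm12}, we write the equation as $\partial_tu+Hu=0$ and study the distance from $u(T)$ to the range of $H-\lambda$ in the weighted space. The Carleman estimate makes the logarithm of this distance subharmonic in $\lambda$ up to a small correction. The equation makes the distance decay along the positive axis faster than such a function can.

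Section \ref{sec2} collects Tr\`eves' inequality and three auxiliary lemmas. The Carleman estimates are in Section \ref{sec3}, and the two theorems are proved in Section \ref{sec4}. Section \ref{sec5} contains the examples and an application to nonlinear equations.

Throughout, $\jap{x}=(1+|x|^2)^{1/2}$, $p'=\frac p{p-1}$, and $r=\frac{2m}\mu$ is the degree of $Q$. Unless another space is indicated, $\|\cdot\|$ is the norm of $L^2(\R^n)$. Note that $p\geq p_*$ means
\begin{equation}\label{eq15}
p'\leq2m\quad\text{and}\quad\mu p'\leq4m-2k.
\end{equation}
For a polynomial $S$ and $h>0$ we write $S^{(\alpha)}=\partial^\alpha S$ and
\begin{equation*}
\widetilde S(\zeta,h)=\Big(\sum_\alpha h^{2|\alpha|}|S^{(\alpha)}(\zeta)|^2\Big)^{1/2},\quad\zeta\in\CC^n.
\end{equation*}
The letter $\chi$ denotes a smooth function on $\R^n$ or $\R$ with $0\leq\chi\leq1$, supported in the open unit ball and equal to $1$ on the ball of radius $\frac12$.

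\section{Preliminaries}\label{sec2}

We start with Tr\`eves' inequality \cite{T}. After a rotation that diagonalizes the Hessian, the form below is the combination of Tr\`eves' identity \cite[Lemma 2.1]{Hu} with \cite[Lemma 2.2]{Hu}.

\begin{lemma}\label{lm21}
Let $q$ be a real quadratic polynomial in $\R^n$ whose Hessian is at least $h^2I$, and let $S$ be a polynomial of degree at most $2m$. Then, with $C=C(m,n)$,
\begin{equation*}
\sum_\alpha h^{2|\alpha|}\|e^qS^{(\alpha)}(D)w\|^2\leq C\|e^qS(D)w\|^2,\quad w\in C_c^\infty(\R^n).
\end{equation*}
\end{lemma}

The next two lemmas are classical in nature. We include proofs because the dependence on the parameters matters.

\begin{lemma}\label{lm22}
Let $\tau\geq1$ and $B(t)=\sum_{|\alpha|<2m}b_\alpha(t,x)D^\alpha$ with $|b_\alpha|\leq C_0\tau^{2m-|\alpha|}$. Suppose $v\in L^2((t_0,t_1);H^{2m})$ solves $\partial_tv+P(D)v+B(t)v=0$. Then, with $C$ independent of $\tau$,
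\begin{equation}\label{eq21}
\|v(t)\|\leq Ce^{C\tau^{2m}(t-t_0)}\|v(t_0)\|,\quad t_0\leq t\leq t_1.
\end{equation}
If the $b_\alpha$ extend holomorphically, with values in $L^\infty$, to a neighborhood of $(t_0,t_1]$, then $v$ extends to a holomorphic $H^{2m}$-valued solution in a neighborhood of $(t_0,t_1]$.
\end{lemma}

\begin{proof}
By \eqref{eq12} there is an open sector $\Sigma$ around the positive axis in which $\mathrm{Re}(zP(\xi))\geq c|z||\xi|^{2m}$. Put $\|g\|_\tau=\|(1+|D|/\tau)^{2m-1}g\|$ and $y=\tau^{2m}|z|$. For $z\in\Sigma$ we have
\begin{equation*}
\|e^{-zP(D)}g\|_\tau\leq Cy^{\frac1{2m}-1}e^y\|g\|,\qquad\|B(t)g\|\leq C\tau^{2m}\|g\|_\tau.
\end{equation*}
The function $v$ satisfies the Volterra equation
\begin{equation}\label{eq22}
v(t_0+z)=e^{-zP(D)}v(t_0)-\int_0^ze^{-(z-s)P(D)}B(t_0+s)v(t_0+s)\,ds,
\end{equation}
so it is the sum of the series $\sum_{j\geq1}v_j$ obtained by iteration. By induction,
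\begin{equation*}
\|v_j(t_0+z)\|_\tau\leq\frac{C^jy^{\frac j{2m}-1}}{\Gamma(\frac j{2m})}e^y\|v(t_0)\|.
\end{equation*}
Hence $\|v(t_0+z)\|_\tau\leq Cy^{\frac1{2m}-1}e^{Cy}\|v(t_0)\|$. Inserting this in \eqref{eq22} gives \eqref{eq21}.

In the analytic case, fix $t_2\in(t_0,t_1]$ and replace $t_0$ by a time slightly smaller than $t_2$. With the integrals taken along segments, the same series converges locally uniformly in a truncated sector containing $t_2$. Thus $v$ is holomorphic near $t_2$ with values in $H^{2m-1}$. The equation persists by the identity theorem. It shows that $P(D)v$ is holomorphic with values in $L^2$, and ellipticity finishes the proof.
\end{proof}

\begin{lemma}\label{lm23}
Let $0<s\leq\delta$ and $0<\epsilon\leq1$. Let $F$ be holomorphic in $|z|<2\delta$ with values in a Hilbert space, with $\|F\|\leq1$ everywhere and $\|F\|\leq\epsilon$ on $[0,s]$. Then, with an absolute constant $c>0$,
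\begin{equation*}
\|F(z)\|\leq\epsilon^{c/\log(2\delta/s)},\quad|z|\leq\delta.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $2\delta=1$. The function $g(z)=s^{-1}\int_0^s\log|\frac{1-tz}{z-t}|\,dt$ is continuous in the closed unit disc, harmonic off $[0,s]$, and zero on the unit circle. It satisfies $g\leq C\log\frac1s$ everywhere and $g\geq\log\frac54$ for $|z|\leq\frac12$. The maximum principle gives $\log\|F\|\leq(\log\epsilon)\,g/\max g$.
\end{proof}

The last lemma is the key to the endpoint. Its first step is a curvature computation of the kind familiar from the theory of Cowen and Douglas \cite{CD}.

\begin{lemma}\label{lm24}
Let $0<\rho\leq1$ and $G>0$. Let $\mathcal A$ be a closed operator in a Hilbert space such that, for all $w$ in its domain,
\begin{equation}\label{eq23}
\|(\mathcal A-\lambda)w\|\geq G(1+|\lambda|)^{1-\frac\rho2}\|w\|,\quad\lambda\in\CC.
\end{equation}
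If $f\neq0$ and $d(\lambda)=\mathrm{dist}(f,\mathrm{Ran}(\mathcal A-\lambda))$, then, with an absolute constant $C$,
\begin{equation*}
\limsup_{\lambda\to+\infty}\lambda^{-\rho}\log d(\lambda)\geq-\frac C{\rho^2G^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Assume $\|f\|=1$ and fix $\lambda_0\in\CC$. Let $\Pi$ be the orthogonal projection onto the closed subspace $\mathrm{Ran}(\mathcal A-\lambda_0)$, and put $\Lambda=(\mathcal A-\lambda_0)^{-1}\Pi$. Then
\begin{equation}\label{eq24}
\|\Lambda\|^2\leq G^{-2}(1+|\lambda_0|)^{\rho-2},\qquad\mathcal A-\lambda_0-z=(1-z\Lambda)(\mathcal A-\lambda_0).
\end{equation}
In particular $d$ is continuous.

Suppose $d(\lambda_0)>0$. For small $z$ put
\begin{equation*}
e=(1-\Pi)f/d(\lambda_0),\qquad e_z=(1-\bar z\Lambda^*)^{-1}e.
\end{equation*}
By \eqref{eq24}, $e_z$ is orthogonal to $\mathrm{Ran}(\mathcal A-\lambda_0-z)$. The vector $e_z-e=\bar z\Lambda^*e_z$ lies in the range of $\Pi$, so it is orthogonal to the unit vector $e$. Hence $\|e_z\|^2\leq(1-|z|^2\|\Lambda\|^2)^{-1}$, and
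\begin{equation*}
\log d(\lambda_0+z)\geq\log|(f,e_z)|+\tfrac12\log(1-|z|^2\|\Lambda\|^2),
\end{equation*}
with equality at $z=0$. Since $(f,e_z)=((1-z\Lambda)^{-1}f,e)$ is holomorphic, the mean of $\log d$ over the circle $|\lambda-\lambda_0|=\epsilon$ is at least
\begin{equation*}
\log d(\lambda_0)-\tfrac12\epsilon^2\|\Lambda\|^2-O(\epsilon^4).
\end{equation*}
Let $\Psi(\lambda)=4\rho^{-2}G^{-2}(1+|\lambda|^2)^{\rho/2}$. Then $\Delta\Psi\geq4G^{-2}(1+|\lambda|)^{\rho-2}$, so the mean of $\Psi$ over the same circle is at least $\Psi(\lambda_0)+\epsilon^2\|\Lambda\|^2-O(\epsilon^4)$. Therefore $U=\log d+\Psi$ is either subharmonic in $\CC$ or identically $-\infty$.

In the second case $w(\lambda)=(\mathcal A-\lambda)^{-1}f$ is defined for all $\lambda$. It is entire, because $w(\lambda_0+z)=\Lambda(1-z\Lambda)^{-1}f$, and it tends to $0$ at infinity by \eqref{eq23}. Then $w=0$ and $f=0$, which is excluded.

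So $U(\lambda_1)>-\infty$ for some $\lambda_1$. Suppose that $d(\lambda)\leq e^{-a\lambda^\rho}$ for all large $\lambda>0$, where $a>0$. For large $R$ we have $U\leq\Psi(R)$ in $|\lambda|\leq R$, and $U\leq\Psi(R)-a(R/2)^\rho$ on $[\frac R2,R]$. In the disc slit along this segment, the harmonic measure of the segment at $\lambda_1$ is at least an absolute constant $c>0$. Thus
\begin{equation*}
U(\lambda_1)\leq\Psi(R)-ca(R/2)^\rho.
\end{equation*}
Letting $R\to\infty$ gives $a\leq C\rho^{-2}G^{-2}$.
\end{proof}

\section{Carleman estimates}\label{sec3}

For $p>1$ and a large parameter $K$ we put
\begin{equation}\label{eq31}
\phi(x)=K\jap{x}^p,\qquad h(x)=K^{\frac12}\jap{x}^{\frac p2-1}.
\end{equation}
All eigenvalues of the Hessian of $\phi$ are comparable to $h^2$. The constants $c,C$ in this section do not depend on $K$. We first reduce weighted estimates to inequalities between polynomials.

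\begin{lemma}\label{lm31}
There exist $K_0$ and $C$, depending only on $m,n,p$, with the following property. Let $K\geq K_0$, and let $S,S_1$ be polynomials of degree at most $2m$ such that
\begin{equation}\label{eq32}
|S_1(\zeta)|\leq\widetilde S(\zeta,h(x))\quad\text{whenever }\mathrm{Im}\,\zeta=\nabla\phi(x).
\end{equation}
Then $\|e^\phi S_1(D)w\|\leq C\|e^\phi S(D)w\|$ for all $w\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Let $L\geq1$ be a constant to be chosen. For $y\in\R^n$, let $B_y$ be the ball with center $y$ and radius $L/h(y)$, and put $\chi_y(x)=\chi(h(y)(x-y)/L)$. If $K\geq4L^2$, this radius is at most $\jap{y}/2$, so $h$ is comparable to $h(y)$ in $B_y$. The measure $d\nu=(h(y)/L)^ndy$ therefore satisfies
\begin{equation}\label{eq33}
\nu\{y;~x\in B_y\}\leq C,\qquad\nu\{y;~\chi_y=1\text{ near }x\}\geq c,\quad x\in\R^n,
\end{equation}
with constants independent of $L$.

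In $B_y$, the function $\phi$ differs from its second order Taylor polynomial at $y$ by at most
\begin{equation*}
CK\jap{y}^{p-3}(L/h(y))^3\leq CL^3K^{-\frac12},
\end{equation*}
which is less than $1$ when $K\geq K_0(L)$. Lemma \ref{lm21} and Leibniz' formula then give
\begin{equation*}
\begin{split}
I_y&:=\sum_\alpha h(y)^{2|\alpha|}\|e^\phi S^{(\alpha)}(D)(\chi_yw)\|^2\leq C\|e^\phi S(D)(\chi_yw)\|^2\\
&\leq C\int_{B_y}e^{2\phi}\Big(|S(D)w|^2+L^{-2}\sum_{\alpha\neq0}h^{2|\alpha|}|S^{(\alpha)}(D)w|^2\Big)dx.
\end{split}
\end{equation*}
Put $I=\sum_\alpha\|e^\phi h^{|\alpha|}S^{(\alpha)}(D)w\|^2$. By \eqref{eq33},
\begin{equation*}
cI\leq\int I_y\,d\nu\leq C\|e^\phi S(D)w\|^2+CL^{-2}I.
\end{equation*}
We fix $L$ so large that the last term is absorbed, and obtain
\begin{equation}\label{eq34}
\int I_y\,d\nu\leq C\|e^\phi S(D)w\|^2.
\end{equation}

Now that $L$ is fixed, $\phi(x)=\phi(y)+\nabla\phi(y)\cdot(x-y)+O(1)$ in $B_y$. Conjugation by the exponential of this affine function replaces $D$ by $D+i\nabla\phi(y)$. Plancherel's theorem and \eqref{eq32} thus yield $\|e^\phi S_1(D)(\chi_yw)\|^2\leq CI_y$. We integrate in $y$ and use \eqref{eq33} and \eqref{eq34}.
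\end{proof}

From now on we write $\|w\|_{\phi,k}=\sum_{|\alpha|\leq k}\|e^\phi D^\alpha w\|$.

\begin{lemma}\label{lm32}
Let $p\geq p_*$ and $\rho=\max\{p',2\}/2m$, so that $0<\rho\leq1$. There is a function $G=G(K)$, tending to $\infty$ with $K$, such that for all large $K$, all $\lambda\in\CC$ and all compactly supported $w\in H^{2m}$,
\begin{equation}\label{eq35}
G\left(\|w\|_{\phi,k}+(1+|\lambda|)^{1-\frac\rho2}\|e^\phi w\|\right)\leq\|e^\phi(P(D)-\lambda)w\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=P-\lambda$. Fix $x,\zeta$ with $\mathrm{Im}\,\zeta=\nabla\phi(x)$, and write
\begin{equation*}
h=h(x),\qquad\widetilde S=\widetilde S(\zeta,h),\qquad Z=|\zeta|+h,\qquad E=hZ^{r-1}.
\end{equation*}
For large $K$ we have $Z\geq\jap{x}^{p-1}\geq1$. By Lemma \ref{lm31} and density, it suffices to find $\epsilon>0$ such that
\begin{equation}\label{eq36}
\widetilde S\geq cK^\epsilon(1+|\lambda|)^{1-\frac\rho2}\quad\text{and}\quad\widetilde S\geq cK^\epsilon Z^k.
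\end{equation}

We factor $S=\prod_{j=1}^\mu(Q-z_j)$, where the $z_j$ are the $\mu$-th roots of $\lambda$ and $z_1$ is one nearest to $Q(\zeta)$. For $j\neq1$ we have $|Q(\zeta)-z_j|\geq\frac12|z_j-z_1|\geq c|z_j|$, and hence
\begin{equation*}
|Q(\zeta)-z_j|\geq c\big(|Q(\zeta)|+|\lambda|^{1/\mu}\big).
\end{equation*}
The function $\sum_{\alpha\neq0}h^{2|\alpha|-2}|Q^{(\alpha)}(\zeta)|^2$ is continuous and homogeneous of degree $2r-2$ in $(\zeta,h)$. By \eqref{eq12} it is positive away from the origin. So
\begin{equation*}
\widetilde{(Q-z_j)}(\zeta,h)\geq c(|Q(\zeta)-z_j|+E)\quad\text{for all }j.
\end{equation*}
Finally, $\widetilde S(\zeta,h)$ is a fixed norm of the polynomial $\eta\mapsto S(\zeta+h\eta)$. By compactness, the norm of a product of polynomials of bounded degree is at least a constant times the product of the norms. We conclude that
\begin{equation}\label{eq37}
\widetilde S\geq cE\big(E+|Q(\zeta)|+|\lambda|^{1/\mu}\big)^{\mu-1}.
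\end{equation}

Observe that
\begin{equation}\label{eq38}
h=K^{\frac12}\big(\jap{x}^{p-1}\big)^{1-\frac{p'}2}.
\end{equation}
This gives $h\geq K^{1/2}Z^{1-p'/2}$ if $p\leq2$, and $h\geq K^{1/2}$ if $p>2$. In both cases
\begin{equation}\label{eq39}
E\geq K^{\frac12}Z^{r-m\rho},
\end{equation}
and $r\geq m\rho$ by \eqref{eq15}. In particular $\widetilde S\geq cK^{1/2}$.

If $|P(\zeta)|\geq|\lambda|/2$, then $Z\geq c|\lambda|^{1/2m}$, and \eqref{eq37} and \eqref{eq39} give $\widetilde S\geq cK^{1/2}|\lambda|^{1-\rho/2}$. Otherwise $\widetilde S\geq|\lambda|/2$. Taking a weighted geometric mean with $\widetilde S\geq cK^{1/2}$, we get $\widetilde S\geq cK^{\rho/4}|\lambda|^{1-\rho/2}$. This proves the first inequality in \eqref{eq36}.

For the second, note that $2m-\mu p'/2\geq k$ by \eqref{eq15}. If $p\leq2$, then \eqref{eq37} and \eqref{eq39} give
\begin{equation*}
\widetilde S\geq cE^\mu\geq cK^{\frac12}Z^{2m-\mu p'/2}\geq cK^{\frac12}Z^k.
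\end{equation*}
Let now $p>2$, and let $C_1$ be a large constant. If $Z\leq C_1K\jap{x}^{p-1}$, then \eqref{eq38} gives $h\geq cK^{(p'-1)/2}Z^{1-p'/2}$, and in the same way $\widetilde S\geq cK^{(p'-1)/2}Z^k$. If $Z>C_1K\jap{x}^{p-1}$, then $|\mathrm{Im}\,\zeta|+h\leq(p+1)Z/C_1$. Since $Q$ is elliptic, $|Q(\zeta)|\geq cZ^r$ provided $C_1$ is large. As $k\leq2m-1$, \eqref{eq37} now gives $\widetilde S\geq chZ^{2m-1}\geq cK^{1/2}Z^k$.
\end{proof}

\section{Proofs of Theorem \ref{thm11} and Theorem \ref{thm12}}\label{sec4}

Both proofs rely on the following persistence of decay backward in time.

\begin{lemma}\label{lm41}
Suppose the coefficients are analytic in time, and $u$ satisfies \eqref{eq11} and \eqref{eq13}. Let $p\geq\frac{2m}{2m-1}$, and assume that $e^{A|x|^p}u(T)\in L^2$ for every $A$. Put
\begin{equation*}
\kappa=(2m-1)p-2m\geq0,\qquad\mathcal N(t,R)=\sum_{|\alpha|<2m}\|D^\alpha u(t)\|_{L^2(R<|x|<2R)}.
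\end{equation*}
There is $\delta_0\in(0,\frac T2)$ such that, for all $A,B>0$ and $R\geq2$,
\begin{align}
\mathcal N(t,R)&\leq C_Ae^{-AR^p/\log R}&&\text{if }0\leq T-t\leq\delta_0,\label{eq41}\\
\mathcal N(t,R)&\leq C_{A,B}\,e^{-AR^p}&&\text{if }0\leq T-t\leq\min\{\delta_0,BR^{-\kappa}\}.\label{eq42}
\end{align}
\end{lemma}

\begin{proof}
The function $v=e^{-M\jap{x}}u$ solves an equation of the type in Lemma \ref{lm22}, with $\tau=1$. Hence, for some $\delta_0\in(0,\frac T2)$, it extends to a bounded holomorphic $H^{2m}$-valued solution in $|t-T|<2\delta_0$, and the coefficients are bounded there.

We first estimate this extension for $t>T$ by the exponential conjugation of Davies \cite{D}. Let $\tau\geq1$ and $\psi(x)=\tau R(1-\chi(2x/R))$. Then $\psi=0$ for $|x|\leq R/4$, $\psi=\tau R$ for $|x|\geq R/2$, and $|\partial^\alpha\psi|\leq C_\alpha\tau$ for $\alpha\neq0$. So \eqref{eq21} applies to $e^\psi v$ with constants independent of $\tau$ and $R$. For $0\leq s\leq\delta_0$ it gives
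\begin{equation*}
\|v(T+s)\|_{L^2(|x|>R/2)}\leq Ce^{C_1\tau^{2m}s}\left(e^{-\tau R}\|v(T)\|+\|v(T)\|_{L^2(|x|>R/4)}\right).
\end{equation*}
Take $\tau=aR^{p-1}$ with $a$ large. We obtain
\begin{equation*}
\|v(T+s)\|_{L^2(|x|>R/2)}\leq C_ae^{-aR^p/2},\qquad0\leq s\leq s_0:=\frac{a^{1-2m}R^{-\kappa}}{2C_1}.
\end{equation*}

If $s_0\leq\delta\leq\delta_0$, Lemma \ref{lm23} yields
\begin{equation*}
\|v(t)\|_{L^2(|x|>R/2)}\leq C_a\exp\left(-\frac{caR^p}{\log(2\delta/s_0)}\right),\quad|t-T|\leq\delta.
\end{equation*}
The functions $(1-\chi(x/R))v(t)$ are uniformly bounded in $H^{2m}$. By interpolation, their $H^{2m-1}$ norms obey the last bound with $c/2m$ in place of $c$. Passing from $v$ to $u$ in $|x|<2R$ costs a factor $Ce^{2MR}$, which is harmless since $p>1$.

For $\delta=\delta_0$ we have $\log(2\delta/s_0)\leq C\log a\,\log R$. For $\delta=\min\{\delta_0,BR^{-\kappa}\}$ we have $\log(2\delta/s_0)\leq\log(4C_1Ba^{2m-1})$. In both cases $s_0\leq\delta$ for all $R\geq2$ when $a$ is large. Since $a/\log a\to\infty$, \eqref{eq41} and \eqref{eq42} follow.
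\end{proof}

\begin{proof}[Proof of Theorem \ref{thm11}]
Choose $p_*<p<p_1<p_*+\epsilon$, and let $\phi,\rho,G$ be as in Lemma \ref{lm32} for the exponent $p$. We apply \eqref{eq41} with the exponent $p_1$ and sum over dyadic annuli. With $J=(T-\delta_0,T)$, this gives
\begin{equation}\label{eq43}
\sup_{t\in J}\|u(t)\|_{\phi,2m-1}<\infty\quad\text{for every }K.
\end{equation}

Since $p'<2m$ and $m\geq2$, we have $\rho<1$. So we can fix $\nu>0$ with $1+\frac\nu2\leq(1-\frac\rho2)(1+\nu)$. For $t\in J$ let $\delta(t)=\mathrm{dist}(t,\partial J)$, and put
\begin{equation*}
\theta(t)=-\big((T-t)(t-T+\delta_0)\big)^{-\nu},\qquad\ell(t)=c_0\,\delta(t)^{1+\frac\nu2},
\end{equation*}
where $c_0$ is so small that $\ell\leq\delta/2$. We have $|\theta''|\leq C\delta^{-\nu-2}$ and $1+|\theta'|\geq c\delta^{-\nu-1}$. Therefore
\begin{equation}\label{eq44}
\ell(s)^{-1}\leq C(1+|\theta'(s)|)^{1-\frac\rho2},\quad s\in J.
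\end{equation}
Moreover, on $J_s=\{t;~|t-s|<\ell(s)\}$ the function $\ell$ is comparable to $\ell(s)$, and
\begin{equation}\label{eq45}
\theta(t)=\theta(s)+\theta'(s)(t-s)+O(1).
\end{equation}

Fix $s\in J$, and let $w=\chi((t-s)/\ell(s))\chi(x/R)u$. Take the Fourier transform in $t$ of $e^{\theta'(s)t}w$, with dual variable $\eta$, and apply \eqref{eq35} to it with $\lambda=\theta'(s)-i\eta$. By Plancherel's theorem, \eqref{eq44} and \eqref{eq45},
\begin{equation*}
G^2\int e^{2\theta}\left(\|w\|_{\phi,k}^2+\ell^{-2}\|e^\phi w\|^2\right)dt\leq C\int e^{2\theta}\|e^\phi(\partial_t+P(D))w\|^2dt.
\end{equation*}
By \eqref{eq43}, the terms containing derivatives of $\chi(x/R)$ tend to $0$ as $R\to\infty$. Using \eqref{eq11}, we arrive at
\begin{equation*}
G^2\int_{|t-s|<\ell(s)/2}\Phi\,dt\leq C\int_{J_s}\Phi\,dt,\qquad\Phi=e^{2\theta}\left(\|u\|_{\phi,k}^2+\ell^{-2}\|e^\phi u\|^2\right),
\end{equation*}
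where $C$ is independent of $s$ and $K$. Integration over $s\in J$ against $ds/\ell(s)$ gives
\begin{equation*}
G^2\int_J\Phi\,dt\leq C\int_J\Phi\,dt.
\end{equation*}
The integral is finite by \eqref{eq43}. Taking $K$ large, we conclude that $u(t)=0$ for $t\in J$. By Lemma \ref{lm22}, $e^{-M\jap{x}}u$ is analytic in $t\in(0,T]$, so $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm12}]
Let $p=p_*$. The condition $k\leq2m-\mu$ gives $p'\geq2$, so $\rho=p'/2m$ in Lemma \ref{lm32}. Put
\begin{equation*}
H=P(D)+\sum_{|\alpha|\leq k}a_\alpha(x)D^\alpha,\qquad f=u(T).
\end{equation*}
For large $K$ the lower order terms can be absorbed, and \eqref{eq35} holds with $H$ and $G/2$ in place of $P(D)$ and $G$.

Consider $H$ as an operator in $L^2(e^{2\phi}dx)$, defined on compactly supported $H^{2m}$ functions. It is closable. Indeed, if $w_j\to0$ and $Hw_j\to g$, the estimate shows that $w_j$ is a Cauchy sequence for $\|\cdot\|_{\phi,k}$. Hence $\|w_j\|_{\phi,k}\to0$, so $P(D)w_j\to g$ and $g=0$. The closure $\mathcal A$ satisfies \eqref{eq23} with constant $G/2$, and $f\in L^2(e^{2\phi}dx)$. Let $d(\lambda)$ be as in Lemma \ref{lm24} and $\delta_0$ as in Lemma \ref{lm41}. We claim that
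\begin{equation}\label{eq46}
d(\lambda)\leq C_Ke^{-\delta_0\lambda^\rho/3}\quad\text{for large }\lambda>0.
\end{equation}

Define $\delta$ and $R$ by
\begin{equation*}
\delta=\delta_0\lambda^{\rho-1},\qquad K(3R)^p=\tfrac12\delta_0\lambda^\rho.
\end{equation*}
Then $\delta\leq\delta_0$. Since $p/\rho=2m(p-1)$, we also have $\delta=BR^{-\kappa}$ with $B$ independent of $\lambda$. Put
\begin{equation*}
W=\int_0^\delta e^{-\lambda s}u(T-s)\,ds,\qquad\chi_R(x)=\chi(x/2R).
\end{equation*}
The equation gives $(H-\lambda)W=e^{-\lambda\delta}u(T-\delta)-f$, and therefore
\begin{equation}\label{eq47}
f+(H-\lambda)(\chi_RW)=e^{-\lambda\delta}\chi_Ru(T-\delta)+(1-\chi_R)f+[H,\chi_R]W.
\end{equation}
The norm of the left side in $L^2(e^{2\phi}dx)$ is at least $d(\lambda)$. On the support of $\chi_R$ we have $\phi\leq K(3R)^p=\frac12\lambda\delta$. So the first term on the right has norm at most
\begin{equation*}
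C\exp\left(-\tfrac12\delta_0\lambda^\rho+2MR\right),
\end{equation*}
and $R=o(\lambda^\rho)$. By the decay of $f$ and by \eqref{eq42}, the other two terms have norm $O(e^{-AR^p})$ for every $A$. This proves \eqref{eq46}.

If $f\neq0$, then Lemma \ref{lm24} and \eqref{eq46} imply $\delta_0\leq C\rho^{-2}G^{-2}$. As $\delta_0$ does not depend on $K$, this is false for large $K$. Hence $u(T)=0$. By \eqref{eq21}, the holomorphic extension of $e^{-M\jap{x}}u$ vanishes on an interval to the right of $T$, and so $u\equiv0$.
\end{proof}

\section{Optimality and a nonlinear result}\label{sec5}

\begin{proposition}\label{prop51}
In each of the following cases there is an equation \eqref{eq11}, with bounded time independent coefficients, that has a solution $u\not\equiv0$ satisfying \eqref{eq13} and $|u(T,x)|\leq Ce^{-c|x|^{p_*}}$ for some $c>0$:
\begin{enumerate}
\item[(a)] $p_*=\frac{2m}{2m-1}$ and $N=1$;
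\item[(b)] $n\geq2$ and $N$ is sufficiently large;
\item[(c)] $n=2$, $P(D)=(-\Delta)^m$ and $N=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $a_\alpha=0$ and $u(t,x)=\int e^{ix\cdot\xi-(t+1)P(\xi)}d\xi$. We have $\mathrm{Re}\,P(\xi+i\eta)\geq c|\xi|^{2m}-C|\eta|^{2m}$. Shifting the contour gives $|u(T,x)|\leq C\exp(-x\cdot\eta+C|\eta|^{2m})$, and we optimize in $\eta$.

In (b) and (c) we may now assume that $p=p_*$ is the second number in \eqref{eq14}. This means that
\begin{equation}\label{eq51}
\mu\left(\tfrac p2-1\right)+(2m-\mu)(p-1)=k(p-1).
\end{equation}
It suffices to construct a smooth $u=u(x)\not\equiv0$ that decays like $e^{-c|x|^p}$ together with its derivatives, and satisfies
\begin{equation}\label{eq52}
|P(D)u|\leq C\sum_{|\alpha|\leq k}|D^\alpha u|.
\end{equation}
Indeed, we can then set $a_\alpha=-(P(D)u)(D^\alpha u)^*/\sum_{|\beta|\leq k}|D^\beta u|^2$ where the denominator is nonzero, and $a_\alpha=0$ elsewhere.

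(b) Let $\omega,\xi\in\R^n$ be orthonormal. Since $Q$ is elliptic, the roots of $z\mapsto Q(\xi+z\omega)$ are bounded and bounded away from $\R$, uniformly in $\omega,\xi$. For such a root, $(\xi+z\omega)/\mathrm{Im}\,z$ is a zero of $Q$ with imaginary part $\omega$.

Fix a large $K$ in \eqref{eq31}. By the preceding remark, for $|y|\geq1$ we can choose $\zeta_y$ with
\begin{equation*}
Q(\zeta_y)=0,\qquad\mathrm{Im}\,\zeta_y=\nabla\phi(y),\qquad c\jap{y}^{p-1}\leq|\zeta_y|\leq C\jap{y}^{p-1}.
\end{equation*}
For $|y|<1$ let $\zeta_y=0$. Put
\begin{equation*}
u_y(x)=\chi(h(y)(x-y))\,e^{-\phi(y)+i\zeta_y\cdot(x-y)}.
\end{equation*}
This function is supported in the ball $B_y$ with center $y$ and radius $1/h(y)$, where the modulus of the exponential is comparable to $e^{-\phi(x)}$. We have $P^{(\alpha)}(\zeta_y)=0$ for $|\alpha|<\mu$, and $h(y)\leq C\jap{y}^{p-1}$. So Leibniz' formula and \eqref{eq51} give
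\begin{equation*}
|P(D)u_y|\leq Ch(y)^\mu\jap{y}^{(2m-\mu)(p-1)}e^{-\phi}\leq C\jap{x}^{k(p-1)}e^{-\phi}.
\end{equation*}
On the other hand, in the concentric ball $\frac12B_y$,
\begin{equation*}
\sum_{|\alpha|\leq k}|D^\alpha u_y|\geq c\jap{x}^{k(p-1)}e^{-\phi}.
\end{equation*}
Intersecting balls $B_y$ have comparable radii. For a small $c_1>0$, take a maximal family of disjoint balls $c_1B_{y_j}$. Then the balls $\frac12B_{y_j}$ cover $\R^n$, and by a volume count each $B_{y_j}$ meets fewer than $N$ of the others if $N$ is large. We can thus assign to each $j$ a standard basis vector $\mathbf e_j$ of $\CC^N$ so that intersecting balls receive different vectors. The function $u=\sum_ju_{y_j}\mathbf e_j$ satisfies \eqref{eq52} and has the required decay.

(c) Write $z=x_1+ix_2$. For a large $r_0$ put
\begin{equation*}
r_{j+1}=r_j+r_j^{1-\frac p2},\qquad l_j=[r_j^p],\qquad g_j=c_jz^{-l_j},
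\end{equation*}
where $c_0=1$ and the constants $c_j>0$ are determined by $|g_{j+1}|=|g_j|$ on $|z|=r_j$. Since $0\leq l_{j+1}-l_j\leq Cr_j^{p/2}$, there is $c_*>0$ such that
\begin{equation*}
c_*|g_j|\leq|g_{j+1}|\leq|g_j|\quad\text{in }\Omega_j=\{r_j\leq|z|\leq r_{j+1}\}.
\end{equation*}
Let $\epsilon=c_*/4$. Choose a smooth nondecreasing $\beta$ on $[0,1]$ with $\beta=0$ near $0$, $\beta=1$ near $1$, and $\beta(s)=s$ on $[\epsilon,1-\epsilon]$. In $\Omega_j$ define
\begin{equation*}
u=\beta(1-s)g_j+\beta(s)g_{j+1},\qquad s=\frac{|z|^2-r_j^2}{r_{j+1}^2-r_j^2}.
\end{equation*}
These pieces fit together smoothly, and $|\partial^\alpha s|\leq Cr_j^{|\alpha|(p/2-1)}$ in $\Omega_j$.

Where $\epsilon\leq s\leq1-\epsilon$ we have $\partial_{\bar z}^2u=0$, so $\Delta^mu=0$ because $m\geq2$. In the rest of $\Omega_j$ one of the two summands is at most a third of the other in modulus, so $|u|\geq c|g_j|$. Moreover,
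\begin{equation*}
\partial_z^ku=(-l_j/z)^k\left(u+O(r_j^{-p/2})|g_j|\right).
\end{equation*}
Thus $|\partial_z^ku|\geq cr_j^{k(p-1)}|g_j|$ there, if $r_0$ is large. In $\Delta^mu=4^m\partial_z^m\partial_{\bar z}^mu$ all the $\bar z$-derivatives fall on the factors $\beta$. By \eqref{eq51} with $\mu=m$,
\begin{equation*}
|\Delta^mu|\leq Cr_j^{m(\frac p2-1)+m(p-1)}|g_j|=Cr_j^{k(p-1)}|g_j|.
\end{equation*}
This proves \eqref{eq52} for $|z|\geq r_0$.

For $|z|\leq r_0$ put $u=\gamma(|z|)\bar z^{l_0}$, where $\gamma$ is smooth and positive, equals $1$ near $0$, and equals $|z|^{-2l_0}$ near $r_0$. In this disc $u$ vanishes only at the origin, near which it is harmonic, so \eqref{eq52} holds there too. Finally,
\begin{equation*}
\log\frac{|g_j(r_j)|}{|g_{j+1}(r_{j+1})|}=l_{j+1}\log\frac{r_{j+1}}{r_j}\geq c\,(r_{j+1}^p-r_j^p),
\end{equation*}
and summation in $j$ gives the required decay.
\end{proof}

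Since Theorem \ref{thm11} allows time dependent coefficients, it applies to differences of solutions of nonlinear equations.

\begin{corollary}\label{cor52}
Let $F$ be a polynomial map, and let $u_1,u_2$ solve
\begin{equation*}
\partial_tu+P(D)u=F\big((D^\alpha u)_{|\alpha|\leq k}\big)\quad\text{in }(0,T)\times\R^n,
\end{equation*}
with $D^\alpha u_1,D^\alpha u_2$ bounded for $|\alpha|\leq2m$. If $|u_1(T,x)-u_2(T,x)|\leq Ce^{-|x|^p}$ for some $p>p_*$, then $u_1\equiv u_2$.
\end{corollary}

\begin{proof}
For $z$ in the sector $\Sigma$ from the proof of Lemma \ref{lm22}, the convolution kernel of $D^\alpha e^{-zP(D)}$ has $L^1$ norm at most $C|z|^{-|\alpha|/2m}$. Since $k<2m$, Duhamel's equation with data $u_j(t_0)$ can be solved by contraction among bounded holomorphic $W^{k,\infty}$-valued functions on a truncated sector with vertex $t_0$. The size of this sector does not depend on $t_0\in(0,T)$. Bounded solutions of Duhamel's equation are unique, so the solution obtained extends $u_j$. Hence $u_1$ and $u_2$ are holomorphic near $(0,T]$ with values in $W^{k,\infty}$.

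It follows that $u_1-u_2$ satisfies an equation \eqref{eq11} whose coefficients, being polynomials in $D^\alpha u_1$ and $D^\alpha u_2$ for $|\alpha|\leq k$, are bounded and analytic in time. Theorem \ref{thm11} applies.
\end{proof}

For example, the Kuramoto--Sivashinsky equation $\partial_tu+\Delta^2u+\Delta u+\frac12\nabla u\cdot\nabla u=0$ and the Cahn--Hilliard equation $\partial_tu+\Delta^2u=\Delta(u^3-u)$ have $m=k=2$. For these, Corollary \ref{cor52} holds with any $p>\frac43$ if $n=1$, and with any $p>2$ if $n\geq2$.

\begin{thebibliography}{99}

\bibitem{CD} M. J. Cowen and R. G. Douglas, Complex geometry and operator theory, \textit{Acta Math.} \textbf{141} (1978), 187--261.

\bibitem{D} E. B. Davies, Uniformly elliptic operators with measurable coefficients, \textit{J. Funct. Anal.} \textbf{132} (1995), 141--169.

\bibitem{DZZ} T. Duyckaerts, X. Zhang and E. Zuazua, On the optimality of the observability inequalities for parabolic and hyperbolic systems with potentials, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{25} (2008), 1--41.

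\bibitem{EKPV1} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, Decay at infinity of caloric functions within characteristic hyperplanes, \textit{Math. Res. Lett.} \textbf{13} (2006), 441--453.

\bibitem{EKPV2} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, Hardy uncertainty principle, convexity and parabolic evolutions, \textit{Comm. Math. Phys.} \textbf{346} (2016), 667--678.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, Backward uniqueness for parabolic equations, \textit{Arch. Ration. Mech. Anal.} \textbf{169} (2003), 147--157.

\bibitem{HS} I. Herbst and E. Skibsted, Decay of eigenfunctions of elliptic PDE's, I, \textit{Adv. Math.} \textbf{270} (2015), 138--180.

\bibitem{Hu} T. Huang, Unique continuation through hyperplane for higher order parabolic and Schr\"odinger equations, arXiv preprint, 2017.

\bibitem{HHZ} T. Huang, S. Huang and Q. Zheng, Unique continuation properties for one dimensional higher order Schr\"odinger equations, arXiv preprint.

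\bibitem{LO} E. M. Landis and O. A. Oleinik, Generalized analyticity and some related properties of solutions of elliptic and parabolic equations, \textit{Russian Math. Surveys} \textbf{29} (1974), 195--212.

\bibitem{M} V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, \textit{Math. USSR Sb.} \textbf{72} (1992), 343--361.

\bibitem{N} T. A. Nguyen, On a question of Landis and Oleinik, \textit{Trans. Amer. Math. Soc.} \textbf{362} (2010), 2875--2899.

\bibitem{T} F. Tr\`eves, Relations de domination entre op\'erateurs diff\'erentiels, \textit{Acta Math.} \textbf{101} (1959), 1--139.

\bibitem{WZ} J. Wu and L. Zhang, The Landis--Oleinik conjecture in the exterior domain, \textit{Adv. Math.} \textbf{302} (2016), 190--230.

\bibitem{Z} J. Zhu, Quantitative unique continuation of solutions to higher order elliptic equations with singular coefficients, \textit{Calc. Var. Partial Differential Equations} \textbf{57} (2018).

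\end{thebibliography}

\end{document}
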